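\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{deff}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lom}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\title[An explicit Lyapunov function for stochastic food chains]{An explicit Lyapunov function for stochastic Lotka--Volterra food chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hening and Nguyen showed that one explicit constant per trophic level decides which species survive in a Lotka--Volterra food chain driven by environmental white noise. Their proof analyses the invariant measures on the boundary of the state space. We give a short proof of the whole theorem, including degenerate noise and the critical case, from a single explicit Lyapunov function. Its drift can be estimated pointwise because the biomass above a rare species decays. A maximal inequality and a triangular linear system then give the classification. The argument also yields the almost sure limits of the time averages and growth exponents in chains of any length.
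\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The long-term composition of an ecological community depends on who eats whom and on how the environment fluctuates. Food chains, in which each species feeds only on the one below it, are among the few models where the outcome is known exactly for any number of species.

In the Lotka--Volterra chain the densities satisfy $\dot x_i=x_if_i(\bx)$, where
\begin{align*}
f_1(\bx)&=a_{10}-a_{11}x_1-a_{12}x_2,\\
f_i(\bx)&=-a_{i0}+a_{i,i-1}x_{i-1}-a_{i,i+1}x_{i+1},\qquad 2\le i\le n.
\end{align*}
All the displayed coefficients are positive. We allow any $n\ge1$ and always put $x_{n+1}=0$, so the value of $a_{n,n+1}$ is immaterial. Only the prey, species $1$, limits its own growth. Define the weights
\begin{equation}\label{e:p}
p_1=1,\qquad
p_{2j}=\frac{a_{11}}{a_{21}}\prod_{i=2}^j\frac{a_{2i-2,2i-1}}{a_{2i,2i-1}},\qquad
p_{2j+1}=\prod_{i=1}^j\frac{a_{2i-1,2i}}{a_{2i+1,2i}}.
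\end{equation}
Gard and Hallam \cite{GH79} proved that the chain persists if $a_{10}-\sum_{i=2}^np_ia_{i0}$ is positive, and does not persist if it is negative.

Hening and Nguyen \cite{HN18a} studied the same chain in a random environment:
\begin{equation}\label{e:sde}
dX_i(t)=X_i(t)f_i(\BX(t))\,dt+X_i(t)\,dE_i(t),\qquad 1\le i\le n.
\end{equation}
Here $\BE=(E_1,\dots,E_n)$ is a driftless Brownian motion whose covariance matrix $\Sigma=(\sigma_{ij})$ may be singular. Put $\tilde a_{10}=a_{10}-\sigma_{11}/2$, $\tilde a_{i0}=a_{i0}+\sigma_{ii}/2$ for $i\geq2$, and
\[
g_i=f_i-\frac{\sigma_{ii}}2,\qquad
\tilde\kappa(k)=\tilde a_{10}-\sum_{i=2}^kp_i\tilde a_{i0}.
\]
The sequence $\tilde\kappa(1),\dots,\tilde\kappa(n)$ is strictly decreasing. For $0\le m\le n$, let $\bx^{(m)}\in\R^n$ be the unique solution (see Lemma \ref{l:inv}) of
\begin{equation}\label{e:system}
g_i(\bx)=0\quad(i\le m),\qquad x_i=0\quad(i>m).
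\end{equation}
For $m<n$, the invasion rate of species $m+1$ is $\I_{m+1}=g_{m+1}(\bx^{(m)})$. In particular $\I_1=\tilde a_{10}$. We write $\R^{n,\circ}_+=(0,\infty)^n$, and denote the time average and the occupation measure of $\BX$ by
\[
\overline\BX(t)=\frac1t\int_0^t\BX(s)\,ds,\qquad
\widetilde\Pi_t=\frac1t\int_0^t\delta_{\BX(s)}\,ds.
\]

\begin{deff}
We call $(X_1,\dots,X_m)$ \textbf{time-average persistent in probability} if each $\eta>0$ admits a compact set $K_\eta\subset(0,\infty)^m$ with
\[
\liminf_{t\to\infty}\frac1t\int_0^t\PP_\bx\{(X_1(s),\dots,X_m(s))\in K_\eta\}\,ds\ge1-\eta,\qquad\bx\in\R_+^{n,\circ}.
\]
\end{deff}

\begin{deff}
We call $\BX$ \textbf{strongly stochastically persistent} if $\R_+^{n,\circ}$ carries exactly one invariant probability measure, and the law of $\BX(t)$ tends to it in total variation from every starting point in $\R^{n,\circ}_+$.
\end{deff}

Our aim is a short proof of the main theorem of \cite{HN18a}.

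\begin{thm}[Hening and Nguyen]\label{t:main}
Let $\BX$ solve \eqref{e:sde} with $\BX(0)=\bx\in\R_+^{n,\circ}$.
\begin{itemize}
\item[(i)] Suppose $\tilde\kappa(n)>0$. Then $\BX$ is time-average persistent in probability, and $\E_\bx\overline X_k(t)\to x_k^{(n)}>0$ for every $k$. If also $\Sigma$ is positive definite, $\BX$ is strongly stochastically persistent.
\item[(ii)] Suppose $\tilde\kappa(j^*)>0\ge\tilde\kappa(j^*+1)$, where $1\le j^*<n$. Then $(X_1,\dots,X_{j^*})$ is time-average persistent in probability, $\E_\bx\overline X_k(t)\to x_k^{(j^*)}>0$ for $k\le j^*$, and $\E_\bx\overline X_k(t)\to0$ for $k>j^*$.
\item[(iii)] Suppose $n=2$. The following hold $\PP_\bx$-almost surely.
\begin{itemize}
\item If $\I_1\le0$, then $\widetilde\Pi_t$ tends weakly to the point mass at the origin, $t^{-1}\ln X_1(t)\to\I_1$, and $t^{-1}\ln X_2(t)\to-\tilde a_{20}$.
\item If $\I_1>0>\I_2$, then $\widetilde\Pi_t$ tends weakly to the unique invariant probability measure on $(0,\infty)\times\{0\}$, and $t^{-1}\ln X_2(t)\to\I_2$.
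\end{itemize}
\end{itemize}
\end{thm}

The proof in \cite{HN18a} passes to weak limits of the mean occupation measures. It classifies the supports of the boundary ergodic measures, finds their invasion rates by the ergodic theorem, and shows that each mixture of those missing a persistent species can be invaded. A further compactness argument gives tightness, and Gaussian elimination relates the invasion rates to $\tilde\kappa$. Bena\"im, Bourquin and Nguyen \cite{BBN22} combine this boundary analysis with the persistence theory of \cite{B18} to obtain ergodicity for some degenerate noises, with rates of convergence. Chains in which every predator is self-limited are treated in \cite{HN18b} through the general theory of \cite{HN18c}. Ramirez Osorio \cite{RO26} recently used that theory to classify all systems with nondegenerate noise and a Volterra--Lyapunov stable interaction matrix. Such a matrix has a strictly negative diagonal, which excludes \eqref{e:sde} for $n\ge2$.

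We replace the boundary analysis by one pointwise inequality, Lemma \ref{l:lyap}, for a function of the form
\[
V=G^{1+q}+A_1\sum_{j\le m}\ell_j^{\,q}\,T_j+A_2S^{1+q}.
\]
Here $m$ is the number of surviving species, $S$ measures the total biomass, and $T_j$ is the biomass above level $j$. The function $\ell_j$ behaves like $\ln(1/x_j)$ when species $j$ is rare, and $G=\sum_{j\le m}p_j\ell_j$. The drift of $G$ is negative unless species $m$ or $m+1$ is abundant. But if $G$ is large because species $j$ is rare, the species above $j$ starve. The resulting decay of $\ell_j^qT_j$ cancels the positive part of the drift of $G^{1+q}$. Invariant measures enter only in the two assertions of Theorem \ref{t:main} that mention them, through a classical fact about nondegenerate diffusions.

\begin{rmk}
Several ingredients come from earlier work. The weights $p_i$, and the use of weighted products of densities to detect persistence, go back to \cite{GH79}. The function $S^{1+q}$ is used, with slightly different weights, in \cite{HN18a}. The closest predecessor of $V$ is the function in \cite[Section 4]{BBN22}, which has the form $G^{1+q}+A_2S^{1+q}$ and is used there under a hypothesis on all boundary ergodic measures. Our addition is the middle term of $V$, which makes that hypothesis unnecessary. Reading time averages off the logarithmic equations is classical \cite[Chapter 5]{HS98}, and the integral inequality in Lemma \ref{l:limits} is a standard device in work on persistence in the mean; see for instance \cite{LB16}.
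\end{rmk}

\section{Mathematical framework}

On smooth functions on $\R_+^{n,\circ}$, define the generator $\Lom$ and the bilinear form $Q$ by
\[
\Lom F=\sum_ix_if_i\,\partial_iF+\frac12\sum_{i,j}\sigma_{ij}x_ix_j\,\partial_i\partial_jF,\qquad
Q(F,F')=\sum_{i,j}\sigma_{ij}x_ix_j\,\partial_iF\,\partial_jF'.
\]
Then $\Lom\ln x_i=g_i$, $Q(F,F)\geq0$, and
\begin{equation}\label{e:rules}
\begin{split}
\Lom(FF')&=F\Lom F'+F'\Lom F+Q(F,F'),\\
\Lom F^r&=rF^{r-1}\Lom F+\tfrac12r(r-1)F^{r-2}Q(F,F)\qquad(F>0).
\end{split}
\end{equation}
Since $g_i$ is affine, It\^o's formula reads
\begin{equation}\label{e:log}
\ln X_i(t)=\ln x_i+t\,g_i(\overline\BX(t))+E_i(t).
\end{equation}

Put $b_1=a_{11}$ and $b_{k+1}=p_ka_{k,k+1}$. By \eqref{e:p}, $p_{k+1}a_{k+1,k}=b_k$, so that
\[
p_{k+1}g_{k+1}(\bx)=-p_{k+1}\tilde a_{k+1,0}+b_kx_k-b_{k+2}x_{k+2},\qquad 1\le k<n.
\]
Adding these equations to $g_1(\bx)=\tilde a_{10}-b_1x_1-b_2x_2$ gives
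\begin{equation}\label{e:tel}
\sum_{i=1}^kp_ig_i(\bx)=\tilde\kappa(k)-b_kx_k-b_{k+1}x_{k+1},\qquad1\le k\le n.
\end{equation}

Besides It\^o's formula and elementary martingale theory, we need only the following standard fact.

\begin{prop}\label{p:classical}
Let $h:\R^n\to\R^n$ be smooth and $\Sigma$ positive definite. Suppose that no solution of $d\BZ=h(\BZ)\,dt+d\BE$ explodes, and that for some $\bz$ the measures $t^{-1}\int_0^t\PP_\bz\{\BZ(s)\in\cdot\}\,ds$, $t\ge1$, are tight. Then $\BZ$ has a unique invariant probability measure $\pi$. From every starting point, the law of $\BZ(t)$ tends to $\pi$ in total variation, and the occupation measures tend weakly to $\pi$ almost surely.
\end{prop}

Indeed, $\BZ$ is Feller, so $\pi$ exists by the Krylov--Bogolyubov theorem \cite[Chapter 3]{DZ96}. By Girsanov's theorem \cite[Chapter 7]{LS01}, all transition probabilities at positive times are equivalent to Lebesgue measure. Doob's theorem \cite{KS15} then gives uniqueness and convergence in total variation. The ergodic theorem gives the last assertion for $\pi$-almost every starting point, hence for every one, since the law of $\BZ(1)$ is equivalent to $\pi$. A result of this kind is also quoted in \cite{HN18a}.

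\section{Proofs}

Throughout, $C$ is a positive constant that depends only on the coefficients and on $\Sigma$, and may change from line to line. Let $m\in\{0,\dots,n\}$ be the number of indices $k$ with $\tilde\kappa(k)>0$. Thus $\tilde\kappa(k)>0$ exactly when $k\le m$.

Define $c_1=1$ and $c_{i+1}a_{i+1,i}=\frac12c_ia_{i,i+1}$, and set
\[
T_j=\sum_{i>j}c_ix_i,\qquad S=1+T_0,\qquad
J_i=\tfrac12c_ia_{i,i+1}x_ix_{i+1},\qquad J=\sum_{i=1}^nJ_i.
\]
The term $J_i$ is the flow of biomass into level $i+1$. Note that $T_n=J_n=0$. Let $\alpha=\min\{1,a_{20},\dots,a_{n0}\}$, fix $q\in(0,1)$ with $q\max_{i,j}|\sigma_{ij}|\le\alpha$, and put
\[
R=S^q(S+J)\geq S^{1+q}\ge1.
\]

\begin{lm}\label{l:biomass}
There is a constant $C_0>0$ such that
\begin{equation}\label{e:biomass}
\Lom S\le C_0,\qquad
\Lom S^{1+q}\le C-\frac\alpha2R,\qquad
\Lom T_j\le J_j-\alpha T_j\quad(1\le j\le n).
\end{equation}
Moreover, \eqref{e:sde} has a unique global solution in $\R^{n,\circ}_+$ for each $\bx\in\R^{n,\circ}_+$.
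\end{lm}

\begin{proof}
We have
\[
\Lom x_1=x_1(a_{10}-a_{11}x_1)-2J_1,\qquad
\Lom(c_ix_i)=-a_{i0}c_ix_i+J_{i-1}-2J_i\quad(i\ge2).
\]
Summing over $i>j$ gives the bound on $\Lom T_j$. Summing over all $i$ gives $\Lom S\le C_0-\alpha(S+J)$, with $C_0=\alpha+(a_{10}+\alpha)^2/(4a_{11})$. Since $qQ(S,S)\le\alpha S^2$, \eqref{e:rules} yields
\[
\Lom S^{1+q}\le(1+q)\Big(C_0S^q-\frac\alpha2R\Big)\le C-\frac\alpha2R.
\]

The equation for $(\ln X_i)_i$ has a smooth drift, so it has a unique solution up to an explosion time $\tau$. From $\Lom S\le C_0$ and optional stopping,
\[
\PP_\bx\Big\{\sup_{s<t\wedge\tau}S(\BX(s))>r\Big\}\le\frac{S(\bx)+C_0t}{r}.
\]
So $\BX$ is almost surely bounded on $[0,t\wedge\tau)$, and by \eqref{e:log} so is each $\ln X_i$. Hence $\tau=\infty$.
\end{proof}

The next lemma is the main step. Put
\[
H=S+\sum_{j\le m}|\ln x_j|.
\]

\begin{lm}\label{l:lyap}
There is a smooth function $V$ on $\R_+^{n,\circ}$ such that
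\[
V\ge H^{1+q},\qquad\Lom V\le C-H^q-S^{1+q}.
\]
\end{lm}

\begin{proof}
If $m=0$, a multiple of $S^{1+q}$ works by \eqref{e:biomass}. Let $m\ge1$ and $\kappa=\tilde\kappa(m)>0$. Choose $\eps>0$ with $\eps C_0\sum_{j\le m}p_j=\kappa/2$, and for $1\le j\le m$ define
\[
u_j=\eps c_jx_j,\qquad\ell_j=\eps S-\ln u_j,\qquad G=\sum_{j\le m}p_j\ell_j.
\]
Since $\ln u_j\le u_j/2\le\eps S/2$, we have
\begin{equation}\label{e:lower}
\ell_j\ge\eps S/2,\qquad\ell_j\ge|\ln u_j|.
\end{equation}
Also $\ell_j^q\le(\eps S)^q+(\ln^-u_j)^q$, where $\ln^-u=\max\{-\ln u,0\}$, and $u(\ln^-u)^q\le1$ for all $u>0$. Thus $x_j\ell_j^q\le C(1+x_jS^q)$. Using this bound as it stands, and again after multiplying it by $x_{j+1}$, we get
\begin{equation}\label{e:rare}
x_j\ell_j^q\le CR,\qquad J_j\ell_j^q\le CR.
\end{equation}
If $F$ is $\ell_j$, $G$ or $T_j$, then $|x_i\partial_iF|\le CS$ for all $i$. So $|Q|\le CS^2$ on any pair of these functions. Because $q<1$, \eqref{e:lower} gives $\ell_j^{q-1}\le CS^{q-1}$ and $G^{q-1}\le CS^{q-1}$. Therefore
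\begin{equation}\label{e:second}
\ell_j^{q-1}|Q(\ell_j,T_j)|\le CR,\qquad G^{q-1}Q(G,G)\le CR.
\end{equation}

We first estimate the drift of $\ell_j^qT_j$. Since $\Lom\ell_j=\eps\Lom S-g_j\le CS$ and $q<1$, \eqref{e:rules} gives $\Lom\ell_j^q\le q\ell_j^{q-1}\Lom\ell_j\le CS^q$. Hence $T_j\Lom\ell_j^q\le CR$. By \eqref{e:biomass}, \eqref{e:rare} and \eqref{e:second},
\begin{equation}\label{e:starve}
\begin{split}
\Lom(\ell_j^qT_j)&=\ell_j^q\,\Lom T_j+T_j\,\Lom\ell_j^q+q\ell_j^{q-1}Q(\ell_j,T_j)\\
&\le-\alpha\,\ell_j^qT_j+CR.
\end{split}
\end{equation}

Next we estimate the drift of $G^{1+q}$. By \eqref{e:tel} and the choice of $\eps$,
\[
\Lom G\le-\frac\kappa2+b_mx_m+b_{m+1}x_{m+1}.
\]
We have $G^q\le C\sum_{j\le m}\ell_j^q$, and $x_m+x_{m+1}\le C(x_j+T_j)$ for every $j\le m$. So \eqref{e:rules}, \eqref{e:second} and \eqref{e:rare} give
\begin{equation}\label{e:G}
\begin{split}
\Lom G^{1+q}&\le-\frac\kappa2G^q+C\sum_{j\le m}\ell_j^q(x_j+T_j)+CR\\
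&\le-\frac\kappa2G^q+C\sum_{j\le m}\ell_j^qT_j+CR.
\end{split}
\end{equation}

Now let
\[
V=G^{1+q}+A_1\sum_{j\le m}\ell_j^qT_j+A_2S^{1+q}.
\]
Take $A_1$ so large that \eqref{e:starve} cancels the sum in \eqref{e:G}. Then take $A_2\geq1$ so large that \eqref{e:biomass} outweighs all the terms $CR$, leaving
\[
\Lom V\le C-\frac\kappa2G^q-R.
\]
Finally, $H\le C(G+S)$ by \eqref{e:lower}. Hence $H^{1+q}\le CV$ and $H^q+S^{1+q}\le C(G^q+R)$, so a constant multiple of $V$ has the required properties.
\end{proof}

\begin{lm}\label{l:growth}
For $\bx\in\R_+^{n,\circ}$ and $t>0$,
\begin{equation}\label{e:moment}
\frac1t\int_0^t\E_\bx\big[(H^q+S^{1+q})(\BX(s))\big]\,ds\le C+\frac{V(\bx)}t.
\end{equation}
Moreover, $t^{-1}\ln X_j(t)\to0$ almost surely for each $j\le m$.
\end{lm}

\begin{proof}
By It\^o's formula and Lemma \ref{l:lyap}, there is a continuous local martingale $M$ with $M(0)=0$ such that, for $r\le t$,
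\[
H^{1+q}(\BX(r))+\int_0^r(H^q+S^{1+q})(\BX(s))\,ds\le V(\bx)+Ct+M(r).
\]
As a process in $r\in[0,t]$, the right side is a nonnegative local martingale, hence a supermartingale. Taking expectations at $r=t$ gives \eqref{e:moment}. The maximal inequality with $t=2^k$ gives
\[
\PP_\bx\Big\{\sup_{r\le2^k}H^{1+q}(\BX(r))\ge k^22^k\Big\}\le\frac{V(\bx)+C2^k}{k^22^k}.
\]
These bounds are summable. By the Borel--Cantelli lemma, $H^{1+q}(\BX(t))=O(t\ln^2t)$ almost surely, and so $H(\BX(t))=o(t)$.
\end{proof}

\begin{lm}\label{l:limits}
For $\bx\in\R_+^{n,\circ}$, $\PP_\bx$-almost surely,
\[
\overline\BX(t)\to\bx^{(m)},\qquad\frac{\ln X_i(t)}t\to g_i(\bx^{(m)})\quad(1\le i\le n).
\]
\end{lm}

\begin{proof}
Since $\BE(t)/t\to0$ almost surely, \eqref{e:log} gives
\begin{equation}\label{e:avg}
t^{-1}\ln X_i(t)=g_i(\overline\BX(t))+o(1).
\end{equation}
By Lemma \ref{l:growth}, $g_i(\overline\BX(t))\to0$ for $i\le m$.

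Suppose $m<n$. Apply \eqref{e:tel} at the point $\overline\BX(t)$ with $k=m+1$. As $\tilde\kappa(m+1)\le0$, we obtain
\[
\ln X_{m+1}(t)\le-\gamma\Phi(t)+o(t),\qquad
\Phi(t)=\int_0^tX_{m+1}(s)\,ds,\quad\gamma=\frac{b_{m+1}}{p_{m+1}}.
\]
For every $\eta>0$, this gives $\Phi'(t)e^{\gamma\Phi(t)}\le e^{\eta t}$ for large $t$. Integrating, $e^{\gamma\Phi(t)}=O(e^{\eta t})$. Since $\eta$ is arbitrary, $\overline X_{m+1}(t)\to0$.

If $k\ge m+2$ and $\overline X_{k-1}(t)\to0$, then \eqref{e:avg} gives $\limsup t^{-1}\ln X_k(t)\le-\tilde a_{k0}<0$, so $\overline X_k(t)\to0$. By induction, $\overline X_k(t)\to0$ for all $k>m$.

Thus, for every value of $m$, the vector $\overline\BX(t)$ satisfies the linear system \eqref{e:system} up to errors that tend to zero. That system is nonsingular by Lemma \ref{l:inv}, so $\overline\BX(t)\to\bx^{(m)}$. The exponents follow from \eqref{e:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (i) and (ii)]
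Here $m=n$ in (i) and $m=j^*$ in (ii). By Jensen's inequality and \eqref{e:moment}, the variables $\overline X_k(t)$, $t\ge1$, are bounded in $L^{1+q}$, hence uniformly integrable. Lemma \ref{l:limits} therefore gives $\E_\bx\overline X_k(t)\to x_k^{(m)}$. This limit is zero for $k>m$, and it is positive for $k\le m$ by Lemma \ref{l:inv}.

The set $K=\{y\in(0,\infty)^m:\sum_j|\ln y_j|\le r\}$ is compact. By Markov's inequality and \eqref{e:moment},
\[
\frac1t\int_0^t\PP_\bx\{(X_1(s),\dots,X_m(s))\notin K\}\,ds\le\frac{C+V(\bx)/t}{r^q}.
\]
Taking $r$ large proves time-average persistence in probability. If $m=n$ and $\Sigma$ is positive definite, the same bound verifies the tightness hypothesis of Proposition \ref{p:classical} for $\BZ=(\ln X_i)_i$. This gives strong stochastic persistence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (iii)]
If $\I_1\le0$, then $m=0$. Lemma \ref{l:limits} gives the exponents $g_1(0)=\I_1$ and $g_2(0)=-\tilde a_{20}$. It also gives $\overline\BX(t)\to0$, which forces $\widetilde\Pi_t$ to tend weakly to the point mass at the origin.

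If $\I_1>0>\I_2$, then $m=1$ by Lemma \ref{l:inv}, and Lemma \ref{l:limits} gives $t^{-1}\ln X_2(t)\to\I_2$. Let $Y$ be the one-species chain
\[
dY=Y(a_{10}-a_{11}Y)\,dt+Y\,dE_1,\qquad Y(0)=x_1.
\]
The function $D=\ln Y-\ln X_1$ starts at zero and is $C^1$. Its derivative $a_{11}(X_1-Y)+a_{12}X_2$ is positive whenever $D\le0$, so $Y\ge X_1$. By Lemma \ref{l:limits}, applied to each of the two chains, the time averages of $Y$ and $X_1$ both tend to $\tilde a_{10}/a_{11}$, and that of $X_2$ tends to zero. Hence
\[
\frac1t\int_0^t\big(|Y(s)-X_1(s)|+X_2(s)\big)\,ds\to0\quad\text{almost surely}.
\]
Testing against bounded Lipschitz functions, it is enough to prove the assertion for the occupation measures of $(Y,0)$, which is the process on $(0,\infty)\times\{0\}$. If $\sigma_{11}>0$, Proposition \ref{p:classical} applies to $\ln Y$, as in (i) with $n=1$. If $\sigma_{11}=0$, then $Y(t)\to a_{10}/a_{11}$ from every positive starting point. The point mass there is then the unique invariant probability measure and the limit of the occupation measures.
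\end{proof}

\section{Invasion rates}

It remains to record the linear algebra used above. It depends only on \eqref{e:tel}.

\begin{lm}\label{l:inv}
For each $0\le m\le n$, the system \eqref{e:system} is nonsingular, and
\[
b_kx_k^{(m)}=\sum_{i=k}^m(-1)^{i-k}\tilde\kappa(i),\qquad1\le k\le m.
\]
These numbers are positive if $\tilde\kappa(m)>0$. If $m<n$, then $p_{m+1}\I_{m+1}=\tilde\kappa(m+1)$.
\end{lm}

\begin{proof}
By \eqref{e:tel}, the equations $g_1=\dots=g_m=0$ are equivalent to the triangular system $b_kx_k+b_{k+1}x_{k+1}=\tilde\kappa(k)$, $k\le m$. Solving downward from $x_{m+1}=0$ gives the formula. If $\tilde\kappa(m)>0$, it is an alternating sum of strictly decreasing positive terms, and so is positive. The last claim is \eqref{e:tel} with $k=m+1$, evaluated at $\bx^{(m)}$.
\end{proof}

\section{Discussion}

The proof rests on two properties of a food chain. By \eqref{e:tel}, the weighted growth rate of the first $m$ species depends only on the densities at levels $m$ and $m+1$. By \eqref{e:biomass}, the biomass above level $j$ is replenished only through species $j$. The covariance matrix enters Lemma \ref{l:lyap} only through $\tilde\kappa$, the exponent $q$ and the constants. This is why singular noise needs no separate treatment.

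Lemma \ref{l:limits} says more than Theorem \ref{t:main}. In case (ii), for every $n$ and $\Sigma$, almost surely
\[
\frac{\ln X_{j^*+1}(t)}t\to\I_{j^*+1},\qquad
\frac{\ln X_k(t)}t\to-\tilde a_{k0}\quad(k\ge j^*+2).
\]
So when $\tilde\kappa(j^*+1)<0$, all species above level $j^*$ die out exponentially fast. This is the extinction part of the conjecture in \cite[Section 5]{HN18a}, with the exponents printed there corrected. Exponential extinction was also announced in \cite{BBN22}, by a coupling method, and we make no claim of priority for it.

\subsection*{Future work}
In a food web, a rare species need not cut off the supply to all those above it. It would be interesting to know for which webs correction terms like $\ell_j^qT_j$ still give an explicit Lyapunov function under the sharp persistence condition.

\end{document}
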